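\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\G}{\mathbb G}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ball}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Struwe's decomposition with dimension-dependent constants]{Sharp quantitative Struwe decomposition on the Heisenberg group and on Euclidean space with optimal dimension-dependent constants}
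\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the stability of critical points of the Sobolev inequality depends on the homogeneous dimension $Q$, both on the Heisenberg group and on Euclidean space. Let $Q\ge7$. We prove that a nonnegative function which has the energy of about $\nu$ bubbles, and which solves the Yamabe equation up to an error $\Gamma$ in the dual norm, lies within $C_\nu(Q\Gamma)^{\frac{Q+2}{2(Q-2)}}$ of a sum of $\nu$ bubbles. For one bubble the distance is at most $C_1Q\Gamma$ (see Theorem \ref{main}). The constants $C_\nu$ do not depend on the dimension, and the factor $Q$ is optimal. Concentration compactness gives no control as $Q\to\infty$. We replace it by a regularization of the curvature, a splitting of the mass through Cheeger's argument, and a rigidity theorem derived from a spectral gap. As an application, we recover the stability of the Sobolev inequality with a constant of order $1/Q$ in both settings, using neither rearrangements nor flows (see Theorem \ref{BE}).
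\end{abstract}

\maketitle

\section{Introduction and main results}

Two stability problems are attached to the sharp Sobolev inequality. The first asks whether a function that almost attains the best constant is close to an extremal. The second asks whether a function that almost solves the Euler--Lagrange equation is close to a sum of extremals. The role of the dimension is understood for the first problem. In this paper we determine it for the second.

The first problem was raised by Brezis and Lieb \cite{BrLi} and solved by Bianchi and Egnell \cite{BE} with a compactness argument. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} found the order of the constant.

\vskip0.3cm
\textbf{Theorem A.} \textit{There is $\beta>0$ such that, for all $Q\ge3$ and $f\in\dot H^1(\R^Q)$,}
$$\|\nabla f\|_2^2-\mathcal S_Q\|f\|^2_{\frac{2Q}{Q-2}}\ge\frac\beta Q\inf_g\|\nabla(f-g)\|_2^2 .$$
\textit{Here $\mathcal S_Q$ is the sharp constant and $g$ ranges over the extremals.}
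\vskip0.3cm

Chen, Lu and Tang \cite{CLT2,CLT3} extended Theorem A to fractional and higher orders, and Zhou and Zou \cite{ZZ} have studied the dimension dependence for the $L^p$ inequality. On the Heisenberg group, stability is due to Loiudice \cite{Lo}. The bound of order $1/Q$ there is due to Chen, Lu, Tang and Wang \cite{CLTW}, who used the CR Yamabe flow in place of rearrangements. Their paper is the starting point of this one.

The second problem begins with Struwe \cite{St}. In a fixed dimension, a bounded sequence of nonnegative approximate solutions of $-\Delta f=f^{\frac{Q+2}{Q-2}}$ approaches sums of weakly interacting positive solutions, called bubbles. Ciraolo, Figalli and Maggi \cite{CFM} proved a linear estimate for one bubble, and Figalli and Glaudo \cite{FG} proved one for several bubbles when $Q\le5$. Deng, Sun and Wei \cite{DSW} found the sharp rates for $Q\ge6$. For $Q\ge7$ their result is the following.

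\vskip0.3cm
\textbf{Theorem B.} \textit{Let $Q\ge7$ and $\nu\ge2$. Suppose that $0\le f\in\dot H^1(\R^Q)$ and that $\|\nabla f\|_2^2$ lies between $\nu-\frac12$ and $\nu+\frac12$ times the energy of a bubble. Then there are bubbles $U_1,\dots,U_\nu$ with}
$$\Big\|\nabla\Big(f-\sum_{i=1}^\nu U_i\Big)\Big\|_2\le C(Q,\nu)\,\big\|\Delta f+f^{\frac{Q+2}{Q-2}}\big\|_{\dot H^{-1}}^{\frac{Q+2}{2(Q-2)}} .$$
\textit{The exponent cannot be increased.}
\vskip0.3cm

For the Heisenberg group in a fixed dimension, see \cite{Ci} for global compactness and \cite{CFL} for quantitative versions. See also \cite{CLT4} for the Hardy--Littlewood--Sobolev equation. The global estimates of \cite{CFM,FG,DSW} rest on Struwe's theorem, and so they say nothing about the behavior of the constants as $Q\to\infty$. The passage from local to global stability in \cite{DEFFL,CLTW} does not apply either. It moves a function along a flow that lowers the Sobolev deficit, and it gives no control on the error in the equation.

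We treat the two settings together. The Heisenberg group $\Hn=\C^n\times\R$ has the law $(z,t)(z',t')=(z+z',t+t'+2\,\mathrm{Im}\,z\cdot\overline{z'})$ and homogeneous dimension $Q=2n+2$. Its horizontal gradient is formed from the fields $X_j=\partial_{x_j}+2y_j\partial_t$ and $Y_j=\partial_{y_j}-2x_j\partial_t$. Let $\G$ be either $\Hn$ or $\R^Q$, with (horizontal) gradient $\nabla_\G$ and (sub)Laplacian $\Delta_\G$. Let $S^1(\G)$ be the completion of the real test functions in the norm $\|\nabla_\G f\|_2$, and put $q=2Q/(Q-2)$. We use the following theorem, due to Aubin, Talenti and Obata \cite{Au,Ta,Ob} on $\R^Q$ and to Jerison and Lee \cite{JeLe} on $\Hn$.

\vskip0.3cm
\textbf{Theorem C.} \textit{The set $\cM$ of nonzero nonnegative solutions in $S^1(\G)$ of}
$$-\Delta_\G f=f^{q-1}$$
\textit{is the orbit, under left translations and dilations, of a multiple $U_0$ of $(1+|x|^2)^{-\frac{Q-2}2}$ or of $((1+|z|^2)^2+t^2)^{-\frac{Q-2}4}$, respectively. The extremals of the Sobolev inequality are the multiples of the elements of $\cM$.}
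\vskip0.3cm

We measure energy in units of $E_Q=\|\nabla_\G U_0\|_2^2$. Thus
$$\langle f,g\rangle=\frac1{E_Q}\int_\G\nabla_\G f\cdot\nabla_\G g,\qquad \|f\|=\langle f,f\rangle^{1/2},$$
and the error in the equation is
$$\Gamma(f)=\sup_{\|\phi\|=1}\frac1{E_Q}\int_\G\big(\nabla_\G f\cdot\nabla_\G\phi-f^{q-1}\phi\big).$$
Our main result is the following.

\begin{theorem}\label{main}
For every integer $\nu\ge1$ there is a constant $C_\nu$, depending only on $\nu$, with the following property. Let $\G$ be $\Hn$ or $\R^Q$ with $Q\ge7$, and let $0\le f\in S^1(\G)$ satisfy $\nu-\frac12\le\|f\|^2\le\nu+\frac12$.

{\rm(i)} If $\nu=1$, there is $U\in\cM$ with
$$\|f-U\|\le C_1\,Q\,\Gamma(f).$$

{\rm(ii)} If $\nu\ge2$, there are $U_1,\dots,U_\nu\in\cM$ with
$$\Big\|f-\sum_{i=1}^\nu U_i\Big\|\le C_\nu\big(Q\,\Gamma(f)\big)^{\frac{Q+2}{2(Q-2)}},\qquad \max_{i\ne j}\langle U_i,U_j\rangle\le C_\nu\,Q\,\Gamma(f).$$
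\end{theorem}

To our knowledge the theorem is new also on $\R^Q$. So is its qualitative consequence, that Struwe's decomposition holds uniformly in the dimension once $Q\Gamma(f)\to0$. We do not compute the constants $C_\nu$, and we do not treat operators of fractional order.

\begin{remark}
The factor $Q$ cannot be replaced by $o(Q)$. For $\nu=1$ take $f=(1+t)U$ with small $t>0$. Its distance from $\cM$ is $t$, while $\Gamma(f)\le Ct/Q$. For $\nu\ge2$ take $f=(1+\frac1{10\nu})\sum U_i$ with bubbles very far apart. Then $\Gamma(f)\le C(\nu)/Q$, but $\|f\|^2\ge\nu+\frac15$, so the two left sides in {\rm(ii)} cannot both be small. On $\R^Q$ the exponent in {\rm(ii)} is optimal in each dimension, by \cite{DSW}.
\end{remark}

Part (i) is stronger than the stability of the inequality. It has the following short consequence, which is Theorem A together with the main theorem of \cite{CLTW}. The finitely many dimensions $Q\le6$ are covered by \cite{BE,Lo}.

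\begin{theorem}\label{BE}
There is an absolute constant $\beta>0$ such that, for $Q\ge7$ and all $f\in S^1(\G)$,
$$\|f\|^2-\Big(\frac1{E_Q}\int_\G|f|^q\Big)^{2/q}\ge\frac\beta Q\inf_{c\in\R,\ U\in\cM}\|f-cU\|^2 .$$
\end{theorem}

We now describe the proof of Theorem \ref{main}. We work on the sphere. First, Ekeland's principle \cite{Ek}, applied to the volume density in the $L^1$ metric, replaces an approximate solution by a nearby conformal factor whose curvature is constant up to a relative error $o(1/Q)$ in $L^\infty$. This factor defines a diffusion operator. If the spectral gap of the diffusion tends to zero, the factor splits into two approximate solutions, each of at least the energy of a bubble, and we argue by induction. If the gap stays positive, we show that the factor is close to one bubble. For this we first test the Sobolev inequality with random exponentials, which makes the curvature and torsion terms in a Bochner formula negligible as $Q\to\infty$. Finally, near a sum of bubbles, we prove the sharp estimates with uniform constants. The interactions are controlled by moving all the bubbles towards one point of real or complex hyperbolic space.

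Several ingredients have predecessors. Cutting a perturbation at a fixed relative height comes from \cite{DEFFL}; see also \cite{Chr,CLTW}. The regularization is in the spirit of the selection principle of \cite{CiLe}. The splitting uses Cheeger's argument \cite{Ch}; compare \cite{Mi}. Bochner's formula was used for rigidity in \cite{Ob,BV,JeLe}, and together with a Poincar\'e inequality for stability in \cite{FIL}. The random exponentials are a form of Sudakov's theorem on typical marginals \cite{Su}. Testing the equation with derivatives of the bubbles goes back to Bahri \cite{Ba} and is central in \cite{FG,DSW}.

The paper is organized as follows. In Section 2 we reduce Theorem \ref{main} to a local statement. In Section 3 we prove that statement. In Section 4 we deduce Theorem \ref{BE}.

\section{From the local stability to the global stability}

From now on $Q\ge7$ and
$$\theta=q-2=\frac4{Q-2}\le\frac45,\qquad \alpha=\frac{Q-2}2,\qquad q'=\frac q{q-1},\qquad \ell(t)=\frac{t^\theta-1}\theta .$$
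We often use that $\log t\le\ell(t)\le t-1$, and that for $s\ge t>0$,
\begin{equation}\label{ell}
s^{\theta-1}(s-t)\le\ell(s)-\ell(t)\le\min\{t^{\theta-1}(s-t),\ s^\theta\log(s/t)\}.
\end{equation}

Let $\Sph$ be the CR sphere $\Sph^{2n+1}$ if $\G=\Hn$, and the round sphere $\Sph^Q$ if $\G=\R^Q$. It is the unit sphere of $\R^{Q'}$, with $Q'=Q$ or $Q'=Q+1$ respectively. Integrals are taken with respect to the uniform probability measure unless another measure is shown. Let $P_\xi$ be the orthogonal projection of $\R^{Q'}$ onto the horizontal space at $\xi$. This space is $\{\xi,i\xi\}^\perp$ or $\xi^\perp$, and its dimension is $m=Q-2$ or $m=Q$. We set
$$\nabla u=m^{-1/2}P_\xi\grad u=(\nabla_1u,\dots,\nabla_{Q'}u),$$
and we let $L\ge0$ be the operator of the form $\int|\nabla u|^2$. On the CR sphere, $L$ acts on the bispherical harmonics $\cH_{j,k}$ as $j+k+\theta jk$ (see \cite{Fo,FL}). On the round sphere it acts on harmonics of degree $l$ as $l(l+Q-1)/Q$. In both cases $L\xi_i=\xi_i$, and $L\ge2$ on the orthogonal complement of the affine functions.

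The operator $\cA=1+\theta L$ is the normalized conformal (sub)Laplacian. Let $\cH$ be the real Hilbert space with norm
$$\|u\|^2=\langle u,u\rangle=\int u^2+\theta\int|\nabla u|^2 .$$
Let $\mathcal C$ be the Cayley transform or the inverse stereographic projection. The formula $f=U_0\cdot(u\circ\mathcal C)$ identifies $S^1(\G)$ isometrically with $\cH$, and $E_Q^{-1}\int_\G|f|^q=\int|u|^q$ (see \cite{JeLe1,FL}). The Sobolev inequality becomes $\|u\|_q\le\|u\|$. With H\"older's inequality it gives
\begin{equation}\label{HS}
\int w^\theta v^2\le\|w\|_q^\theta\,\|v\|^2\qquad(w\ge0).
\end{equation}
For $0\le u\in\cH$ define
$$R(u)=\theta^{-1}(\cA u-u^{q-1})=Lu-u\ell(u),\qquad \delta(u)=\sup_{\|\phi\|=1}R(u)[\phi],$$
where the brackets denote duality. Then $\delta(u)=\Gamma(f)/\theta\le Q\Gamma(f)$, and $\delta(u)\le\|R(u)\|_{q'}$.

The bubbles are indexed by the points $x$ of the open unit ball $\Ball\subset\R^{Q'}$:
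$$U_x(\xi)=\Big(\frac{\sqrt{1-|x|^2}}{|1-\xi\cdot\bar x|}\Big)^\alpha,\qquad \cA U_x=U_x^{q-1},\qquad \|U_x\|=\|U_x\|_q=1 .$$
Here $\xi\cdot\bar x$ is the Hermitian product in the CR case and the real product otherwise. Everywhere else a dot denotes the real product. We give $\Ball$ its complex or real hyperbolic metric, with $d(0,x)=\operatorname{artanh}|x|$. The conformal group acts by $u\mapsto|J_\Phi|^{1/q}u\circ\Phi$. This action preserves $\|\cdot\|$, $\delta$, and all integrals of expressions that are homogeneous of degree $q$. It permutes the $U_x$ through isometries of $\Ball$, transitively on pairs of points at a given distance. Every nonzero $u\in L^q$ can be moved by it so that $\int\xi|u|^q=0$ (see \cite{He} and \cite[Appendix B]{FL}).

Put $\vartheta=1$ if $\nu=1$, and $\vartheta=(1+\theta)/2$ if $\nu\ge2$. Theorem \ref{main} follows from its version on the sphere.

\begin{theorem}\label{sphere}
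For every $\nu\ge1$ there is $C_\nu$, independent of $Q$, such that for all $0\le u\in\cH$ with $\big|\|u\|^2-\nu\big|\le\frac12$ there are $x_1,\dots,x_\nu\in\Ball$ with
\begin{equation}\label{goal}
\Big\|u-\sum_{i=1}^\nu U_{x_i}\Big\|\le C_\nu\,\delta(u)^\vartheta,\qquad \langle U_{x_i},U_{x_j}\rangle\le C_\nu\,\delta(u)\quad(i\ne j).
\end{equation}
\end{theorem}

We work with sequences in which everything, \emph{including the sphere and its dimension}, may depend on the index. The index is usually suppressed. Limits and $o(1)$ refer to it, and the constants $C,c>0$ do not depend on it. We call $(u)$ an \emph{approximate sequence} if $u\ge0$, $\|u\|$ is bounded and $\delta(u)\to0$. Let $\Sigma_\nu$ be the set of sums of $\nu$ bubbles, with $\Sigma_0=\{0\}$.

Theorem \ref{sphere} is a consequence of the next two statements. The first is the local stability, and it is proved in Section 3.

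\begin{lemma}\label{local}
Let $(u)$ be an approximate sequence with $\|u\|^2\to\nu\ge1$ and $\operatorname{dist}(u,\Sigma_\nu)\to0$. Then \eqref{goal} holds for all large indices, with a constant independent of the index.
\end{lemma}

\begin{proposition}\label{struwe}
Let $(u)$ be an approximate sequence with $\|u\|^2\to M_\infty$. Then $M_\infty$ is an integer $\nu$, and $\operatorname{dist}(u,\Sigma_\nu)\to0$ along a subsequence.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{sphere}]
Suppose that for every $k$ there is $u_k$, in some dimension, for which \eqref{goal} fails with $C_\nu=k$ for every choice of points. The left sides of \eqref{goal} are bounded in terms of $\nu$, and $\frac12\le\vartheta\le1$. Hence $\delta(u_k)\to0$. By Proposition \ref{struwe}, a subsequence satisfies the hypotheses of Lemma \ref{local}. This is a contradiction.
\end{proof}

The rest of this section proves Proposition \ref{struwe}.

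\subsection{Two basic inequalities}
If $w>0$ and $w$, $1/w$, $\nabla w$, $Lw$ are bounded, integration by parts gives
\begin{equation}\label{gs}
\int|\nabla(w\phi)|^2=\int w^2|\nabla\phi|^2+\int w\,Lw\,\phi^2\qquad(\phi\in\cH).
\end{equation}
We also need a Bochner inequality in which all the geometric terms carry a factor $\theta$.

\begin{lemma}\label{bochner}
If $u\in\cH$ and $Lu\in L^2$, then $\nabla_iu\in\cH$ for all $i$, and
$$\int|\nabla u|^2+\sum_i\int|\nabla\nabla_iu|^2\le(1+\theta)\int|Lu|^2 .$$
\end{lemma}

\begin{proof}
Both sides are quadratic forms invariant under $U(n+1)$ or $O(Q+1)$. So it suffices to take a complex-valued $u$ in one irreducible space of harmonics, with $\|u\|_2=1$ and $Lu=\lambda u$. We may assume $\lambda\ge1$.

On the round sphere, $\sum_i|\grad(\grad u)_i|^2=|\operatorname{Hess}u|^2+|\grad u|^2$. By Bochner's formula the left side equals $\lambda^2+2\lambda/Q\le(1+\theta)\lambda^2$.

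On the CR sphere let $u\in\cH_{j,k}$ and $T_a=\partial_a-\bar\xi_a\sum_b\xi_b\partial_b$, where $\partial_a=\partial/\partial\xi_a$. For a Hermitian form, summing over the $\nabla_iu$ is the same as summing over the $T_au$ and $\overline T_au$ and dividing by $n$. Put $s=n+j+k$. We have $\bar\xi_au=u_a+s^{-1}\partial_au$ with $u_a\in\cH_{j,k+1}$ and $\partial_au\in\cH_{j-1,k}$. Pairing this with $\partial_au$ and summing over $a$ gives $\sum_a\|\partial_au\|_2^2=js$, and then $\sum_a\|u_a\|_2^2=(n+k)/s$. Since $T_au=\frac{n+k}s\partial_au-ju_a$ and $\theta n=2$,
\begin{align*}
\sum_a\int\overline{T_au}\,(L-\lambda)T_au&=\frac{j(n+k)}s\big[j(1+\theta j)-(n+k)(1+\theta k)\big]\\
&=j(n+k)\big(\theta(j-k)-1\big).
\end{align*}
Add the same expression with $j$ and $k$ exchanged and divide by $n$. The result is $-\lambda+\theta(j-k)^2$. So the left side in the lemma equals $\lambda^2+\theta(j-k)^2\le(1+\theta)\lambda^2$.
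\end{proof}

For $0\le w\in\cH$ and $r\in\cH$ put
\begin{gather*}
|r|_w^2=\int w^\theta r^2,\qquad S_w(r)=\frac{\|r\|^2-|r|_w^2}\theta=\int|\nabla r|^2-\int\ell(w)r^2,\\
\cK_w(r)=S_{w+r_+}(r)-|r|_w^2,\qquad \cF(u)=\frac1\theta\Big(\frac12\|u\|^2-\frac1q\|u\|_q^q\Big).
\end{gather*}
The derivative of $\cF$ at $u\ge0$ is $R(u)$. If $r\ge-w$ and $0<t\le1$, then
$$\big((w+tr)^{1+\theta}-w^{1+\theta}\big)r\le t\big((w+r_+)^\theta+\theta w^\theta\big)r^2 .$$
Consequently
\begin{equation}\label{secant}
\big(R(w+r)-R(w)\big)[r]\ge\cK_w(r),\qquad \cF(w+r)\ge\cF(w)+R(w)[r]+\tfrac12\cK_w(r).
\end{equation}
The next lemma shows that the large values of $r$ contribute to $\cK_w(r)$ with a good sign.

\begin{lemma}\label{cut}
Let $r\ge-w$ and $0<\gamma\le1$, and suppose $2\|r\|_q/\gamma\le\epsilon\le\frac12$. Put $r_1=\max\{-\gamma w,\min\{r,\gamma w\}\}$ and $r_2=r-r_1$. Then
$$\cK_w(r)\ge S_w(r_1)+2\gamma R(w)\big[|r_2|\big]+\tfrac14\|r_2\|^2+\tfrac12\log(1/\epsilon)\,|r_2|_w^2-(1+2\gamma)|r|_w^2 .$$
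\end{lemma}

\begin{proof}
We have $r_1=\pm\gamma w$ where $\pm r_2>0$. Hence
$$S_w(r)=S_w(r_1)+S_w(r_2)+2\gamma R(w)\big[|r_2|\big].$$
By \eqref{ell} and $r^2-r_2^2\le2\gamma w|r|$,
$$\big(\ell(w+r_+)-\ell(w)\big)(r^2-r_2^2)\le2\gamma w^\theta r^2 .$$
These two facts give
$$\cK_w(r)\ge S_w(r_1)+2\gamma R(w)\big[|r_2|\big]+S_{w+r_+}(r_2)-(1+2\gamma)|r|_w^2 .$$
Where $r_2\ne0$ we have $w+r_+\le2|r|/\gamma$. So \eqref{HS} gives $|r_2|^2_{w+r_+}\le\epsilon^\theta\|r_2\|^2$. It follows that $S_{w+r_+}(r_2)$ is at least $-\ell(\epsilon)\|r_2\|^2\ge\frac12\|r_2\|^2$, and also at least $\ell(1/\epsilon)|r_2|_w^2\ge\log(1/\epsilon)|r_2|_w^2$. Take the average of the two bounds.
\end{proof}

\subsection{Regularization of the curvature}

\begin{lemma}\label{reg}
For every approximate sequence $(u)$ there are $0\le\psi\in\cH$ with $\|\psi-u\|\to0$ and
\begin{equation}\label{psi}
L\psi=\psi\ell(\psi)+\beta\psi^{1+\theta},\qquad \eta:=\|\beta\|_\infty\to0 .
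\end{equation}
\end{lemma}

\begin{proof}
We may assume $\delta=\delta(u)>0$. Put $\rho=\sqrt\delta$ and $\gamma=\rho^{1/(2q)}$. Let $X$ be the set of $0\le v\in L^q$ with $\|v^q-u^q\|_1\le\rho$. It is complete for the metric $\|v^q-\tilde v^q\|_1$. The functional $\cF$, set equal to $+\infty$ outside $\cH$, is lower semicontinuous on $X$. We claim that
\begin{equation}\label{almostmin}
\inf_X\cF\ge\cF(u)-C(\delta+\gamma\rho).
\end{equation}
It suffices to consider $v=u+r\in X$ with $\cF(v)\le\cF(u)$. Then $\|v\|^2\le\|u\|^2+\rho$ and $\|r\|_q\le\rho^{1/q}=\gamma^2$. Apply Lemma \ref{cut} with $w=u$ and $\epsilon=2\gamma\to0$. The functions $r$, $r_1$, $r_2$ and $r_1^2/u$ (set to $0$ where $u=0$) are bounded in $\cH$. Since $\nabla u\cdot\nabla(r_1^2/u)\le|\nabla r_1|^2$,
$$S_u(r_1)\ge R(u)[r_1^2/u]\ge-C\delta .$$
Moreover $|r_1|_u^2\le\gamma\int u^{q-1}|r|\le\gamma\rho$, and the multiple of $|r_2|_u^2$ is absorbed by the term with $\log(1/\epsilon)$. Thus $\cK_u(r)\ge-C(\delta+\gamma\rho)$, and \eqref{secant} gives \eqref{almostmin}.

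Since $\delta+\gamma\rho=o(\rho)$, Ekeland's principle gives $\psi\in X$ with $\cF(\psi)\le\cF(u)$, $\|\psi^q-u^q\|_1\le\rho/2$ and
$$\cF(v)\ge\cF(\psi)-o(1)\|v^q-\psi^q\|_1\qquad(v\in X).$$
Take $v=|\psi+t\phi|$ and let $t\to0$. This gives $|R(\psi)[\phi]|\le o(1)\int\psi^{q-1}|\phi|$ for all $\phi\in\cH$, which is \eqref{psi}. Finally, $\|\psi\|^2\le\|u\|^2+\rho$ and
$$\langle u,\psi-u\rangle=\int u^{q-1}(\psi-u)+\theta R(u)[\psi-u]\to0 .$$
Hence $\|\psi-u\|\to0$.
\end{proof}

Equation \eqref{psi} can be written as $\cA\psi=(1+\theta\beta)\psi^{q-1}$. Suppose that $\psi\ne0$. By the Brezis--Kato iteration \cite{BK} (see \cite{JeLe1} for the CR case), $\psi\in L^s$ for all $s<\infty$. The kernel of $\cA^{-1}$ is a positive multiple of $|1-\xi\cdot\overline{\xi'}|^{-\alpha}$. It is bounded below, and both it and its horizontal gradient are integrable to a power greater than one. Hence $\psi$, $1/\psi$, $\nabla\psi$ and $L\psi$ are bounded. We use these bounds only qualitatively.

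Define
$$d\mu=\psi^qd\xi,\qquad M=\mu(\Sph),\qquad \cE(\phi)=\int\psi^2|\nabla\phi|^2 .$$
By \eqref{gs},
\begin{equation}\label{gs2}
\|\psi\phi\|^2=\int(1+\theta\beta)\phi^2d\mu+\theta\cE(\phi).
\end{equation}
In particular $\|\psi\|^2=M+o(1)$. If $\int\phi^2d\mu=1$, Jensen's inequality gives $\|\psi\phi\|_q^2\ge1+\frac\theta q\int\phi^2\log\phi^2d\mu$. So the Sobolev inequality yields
\begin{equation}\label{lsi}
\int\phi^2\log\frac{\phi^2}{\int\phi^2d\mu}\,d\mu\le q\,\cE(\phi)+q\eta\int\phi^2d\mu\qquad(\phi\in\cH).
\end{equation}
The choice $\phi=1$ gives $M\ge1-o(1)$. Let $\kappa>0$ be the best constant in the Poincar\'e inequality
\begin{equation}\label{poincare}
\kappa\min_{b\in\R}\int(\phi-b)^2d\mu\le\cE(\phi).
\end{equation}
By \eqref{gs2}, $\kappa$ is conformally invariant. In the next two lemmas $(\psi)$ is a bounded sequence of nonzero functions as in \eqref{psi}.

\subsection{A vanishing spectral gap splits the mass}

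\begin{lemma}\label{split}
If $\kappa\to0$, then $\psi=u'+u''$, where $(u')$ and $(u'')$ are approximate sequences with
$$\|u'\|^2+\|u''\|^2=M+o(1),\qquad \min\{\|u'\|^2,\|u''\|^2\}\ge1-o(1).$$
\end{lemma}

\begin{proof}
Let $L_\psi\ge0$ be the operator of $\cE$ on $L^2(\mu)$. The resolvent $\mathsf P=(1+L_\psi)^{-1}$ is a symmetric Markov operator. It is therefore given by a symmetric measure $\pi$ on $\Sph\times\Sph$ with marginals $\mu$, and
$$\frac12\iint(\phi(\xi)-\phi(\xi'))^2d\pi=\int\phi\,(1-\mathsf P)\phi\,d\mu\le\cE(\phi).$$
Take a function that nearly attains \eqref{poincare}, subtract a median, and pass to the positive or the negative part. This gives a nonzero $\phi\ge0$ with $\mu(\phi>0)\le M/2$ and $\cE(\phi)\le2\kappa\int\phi^2d\mu$. For $A_t=\{\phi^2>t\}$, the Cauchy--Schwarz inequality gives
$$\int_0^\infty\pi(A_t\times A_t^c)\,dt=\frac12\iint|\phi^2(\xi)-\phi^2(\xi')|\,d\pi\le2\sqrt\kappa\int_0^\infty\mu(A_t)\,dt .$$
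So there is a set $A$ with $0<\mu(A)\le M/2$ and $\pi(A\times A^c)\le2\sqrt\kappa\,\mu(A)$.

Put $\chi=\mathsf P1_A$. Then $0\le\chi\le1$, $L_\psi\chi=1_A-\chi$, and
$$\int|\chi-1_A|\,d\mu\le4\sqrt\kappa\,\mu(A).$$
Both $\cE(\chi)=\int\chi(1_A-\chi)d\mu$ and $-\int\chi^2\log\chi^2d\mu\le2\int\chi(1-\chi)d\mu$ are thus $o(\mu(A))$. Also $\int\chi^2d\mu=(1+o(1))\mu(A)$. Inserting $\chi$ in \eqref{lsi}, we find $\mu(A)\ge1-o(1)$.

Let $u'=\psi\chi$ and $u''=\psi(1-\chi)$. By \eqref{gs2}, $\|u'\|^2=\mu(A)+o(1)$ and $\|u''\|^2=M-\mu(A)+o(1)$. Polarizing \eqref{gs2} gives
$$R(u')=\psi^{q-1}\big(\beta\chi+L_\psi\chi-\chi\ell(\chi)\big).$$
Since $|\chi\ell(\chi)|\le-\chi\log\chi$, the bracket is bounded and tends to zero in $\mu$-measure. Hence $\|R(u')\|_{q'}\to0$. The same argument applies to $1-\chi$.
\end{proof}

\subsection{A positive spectral gap forces a single bubble}

\begin{lemma}\label{rigid}
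If $\kappa\ge c$, then $\operatorname{dist}(\psi,\Sigma_1)\to0$ along a subsequence.
\end{lemma}

\begin{proof}
After a conformal transformation, $\int\xi\,d\mu=0$. Passing to a subsequence, we may assume that $M\to M_\infty\ge1$, and that either $Q\to\infty$ or the sphere is fixed. Put
$$H=\int|\nabla\psi|^2,\qquad J=\int\psi^\theta|\nabla\psi|^2,\qquad B=\|L\psi\|_2,\qquad B_0=\|\psi\ell(\psi)\|_2 .$$
In Steps 1--3 we assume $Q\to\infty$.

\emph{Step 1: $\theta H\to0$.} For a unit vector $e$, \eqref{poincare} gives $\int(e\cdot\xi)^2d\mu\le C/m$. Therefore $\iint(\xi\cdot\xi')^2d\mu\,d\mu\to0$.

Fix $t>0$. Let $a$ be a standard Gaussian vector in $\R^{Q'}$, and set
$$\phi_a^2=\exp(t\,a\cdot\xi-t^2/2),\qquad N_a=\int\phi_a^2\,d\mu .$$
For each $\xi$, the variables $a\cdot\xi$ and $P_\xi a$ are independent. Hence
$$\mathbb E\,\phi_a^2=1,\qquad \mathbb E\,\phi_a^2\log\phi_a^2=\frac{t^2}2,\qquad \mathbb E\,|\nabla\phi_a|^2=\frac{t^2}4 .$$
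Moreover $\mathbb EN_a^2=\iint e^{t^2\xi\cdot\xi'}d\mu\,d\mu=M^2+o(1)$. By Jensen's inequality,
$$\mathbb E\,N_a\log N_a\le M\log(\mathbb EN_a^2/M)=M\log M+o(1).$$
Averaging \eqref{lsi} for $\phi_a$, we obtain
$$\frac{Mt^2}2-M\log M\le\frac{qt^2}4\int\psi^2+o(1).$$
Since $q\to2$ and $t$ is arbitrary, $\int\psi^2\ge M-o(1)$. Thus $\theta H=\|\psi\|^2-\int\psi^2\to0$.

\emph{Step 2: a bound for $B$.} Where $\psi\le1$ we have $|\psi\ell(\psi)|\le1$. Testing \eqref{psi} with $\psi$ and with $\min\{\psi-1,0\}$ gives, respectively,
$$\int\psi^2\ell(\psi)_+\le H+C,\qquad H\le J+\int_{\{\psi<1\}}|\nabla\psi|^2\le J+2 .$$
Let $s\ge1$ be a $\mu$-median of $\max\{\psi,1\}$. The function $t^{-\theta}\ell(t)=(1-t^{-\theta})/\theta$ is increasing, so
$$\frac M2\cdot\frac{1-s^{-\theta}}\theta\le\int\psi^{-\theta}\ell(\psi)_+\,d\mu\le H+C .$$
By Step 1, $s^\theta\to1$, and hence $\ell(s)\le C(H+1)$.

Consider $y=\psi^{-\theta/2}\ell(\psi)_+=\frac2\theta\sinh(\frac\theta2\log_+\psi)$. It has a median in $[0,\ell(s)]$. Also $\cE(y)\le J$, because $\cosh(\frac\theta2\log t)\le t^{\theta/2}$ for $t\ge1$. The mean and a median differ by at most the standard deviation. So \eqref{poincare} gives
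$$\|\psi\ell(\psi)_+\|_2=\|y\|_{L^2(\mu)}\le C(H+1+\sqrt J).$$
Since $\psi^{1+\theta}=\psi+\theta\psi\ell(\psi)$, we have $\|\psi^{1+\theta}\|_2\le C+\theta B_0$. By \eqref{psi} we conclude that $B+B_0\le C(H+1+\sqrt J)$. Using $H\le J+2$ and $\theta H\to0$, we get
\begin{equation}\label{B}
B+B_0\le C(J+1),\qquad \theta(B+B_0)^2\le o(1)(J+1).
\end{equation}
In particular $Y=\int\beta\psi^{1+\theta}L\psi$ satisfies $|Y|\le\eta(C+\theta B_0)B\le o(1)(J+1)$.

\emph{Step 3: the Bochner argument.} By Lemma \ref{bochner}, the functions $G_i=\nabla_i\psi/\psi$ belong to $\cH$. For $v\in\cH$ we have $\int\nabla_iv=\sqrt m\int\nabla\xi_i\cdot\nabla v=\sqrt m\int\xi_iv$. Hence
$$\int G_i\,d\mu=\frac{\sqrt m}q\int\xi_i\,d\mu=0,\qquad \sum_i\int G_i^2\,d\mu=J .$$
Now \eqref{poincare}, \eqref{gs} and Lemma \ref{bochner} give
$$\kappa J\le\sum_i\cE(G_i)\le(1+\theta)B^2-H-\int\big(\ell(\psi)+\beta\psi^\theta\big)|\nabla\psi|^2 .$$
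Multiply \eqref{psi} by $L\psi$ and integrate. Since $(t\ell(t))'=\ell(t)+t^\theta$, this gives
$$\int\ell(\psi)|\nabla\psi|^2=B^2-J-Y,\qquad\text{that is,}\qquad J-H=\theta(B^2-J-Y).$$
Therefore
$$\kappa J\le\theta B^2+(J-H)+Y+\eta J\le2\theta B^2+2|Y|+\eta J\le o(1)(J+1).$$
It follows that $J\to0$. Then $B$ and $B_0$ are bounded by \eqref{B}, and $H\to0$ by the formula for $J-H$.

With $b=\int\psi$, the spectral gap of $L$ gives $\|\psi-b\|^2\le(1+\theta)H\to0$. So $b\to b_\infty=\sqrt{M_\infty}\ge1$. The functions $\psi\ell(\psi)$ are bounded in $L^2$ and converge in measure to $b_\infty\log b_\infty$. On the other hand $\int\psi\ell(\psi)=-\int\beta\psi^{1+\theta}\to0$. Hence $b_\infty=1$ and $\|\psi-1\|\to0$.

\emph{Step 4: a fixed sphere.} By \eqref{poincare}, $\kappa M\le\sum_i\cE(\xi_i)=\int\psi^2$. A subsequence converges to some $\psi_\infty$ weakly in $\cH$, strongly in $L^2$ and almost everywhere. The limit is a nonzero nonnegative solution of $\cA\psi_\infty=\psi_\infty^{q-1}$. By Theorem C it is a bubble.

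For $\Lambda>\sup\psi_\infty$, Fatou's lemma gives $\mu(\psi\le\Lambda)\ge1-o(1)$. Also $\cE(\log_+\psi)\le H\le C$. By \eqref{poincare}, $\int\psi^q(\log_+\psi)^2\le C$. So $\psi\to\psi_\infty$ in $L^q$ and $\|\psi\|^2=M+o(1)\to1$. The convergence is therefore strong in $\cH$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{struwe}]
We use induction on $\lceil M_\infty\rceil$. The case $M_\infty=0$ is trivial. Otherwise replace $u$ by the function $\psi$ of Lemma \ref{reg}. Along a subsequence, either $\kappa\ge c$ or $\kappa\to0$. In the first case Lemma \ref{rigid} gives the claim with $\nu=1$. In the second, Lemma \ref{split} gives two approximate sequences. Along a further subsequence their energies converge to limits which lie in $[1,M_\infty-1]$ and have sum $M_\infty$. Apply the induction hypothesis to one and then to the other.
\end{proof}

\section{Local stability near a sum of bubbles}

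In this section we prove Lemma \ref{local}. Let $(u)$ be as in that lemma, and write $\delta=\delta(u)$.

The distance from $u$ to $\Sigma_\nu$ is attained as soon as it is less than $1$. Indeed, bubbles with $|x|\to1$ tend weakly to zero, and a nonempty sum of bubbles has norm at least $1$. So we can write
$$u=\sigma+r,\qquad \sigma=\sum_{i=1}^\nu U_i,\qquad U_i=U_{x_i},\qquad \|r\|=\operatorname{dist}(u,\Sigma_\nu)\to0 .$$
The interactions $I_{ij}=\langle U_i,U_j\rangle=\int U_i^{q-1}U_j$ are positive, and $\|\sigma\|^2\to\nu$. Hence $I_*=\max_{i\ne j}I_{ij}\to0$. For $\nu=1$ we set $I_*=0$.

For $e\in T_x\Ball$ put $Z_{x,e}=\alpha^{-1}\partial_eU_x$. At the origin, $U_x=1$ and $Z_{x,e}=e\cdot\xi$. By conformal invariance and the minimality of $\|r\|$,
\begin{equation}\label{Z}
\cA Z_{x,e}=(1+\theta)U_x^\theta Z_{x,e},\qquad \int U_i^\theta Z_{x_i,e}\,r=0 .
\end{equation}

We have $R(\sigma)=-h$, where
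$$h=h(U_1,\dots,U_\nu)=\frac1\theta\Big(\sigma^{1+\theta}-\sum_jU_j^{1+\theta}\Big)=\sum_jU_j\big(\ell(\sigma)-\ell(U_j)\big).$$
All terms of the last sum are nonnegative. Let $V_1\ge V_2\ge\dots$ be the values $U_j(\xi)$ in decreasing order. For $\nu\ge2$,
\begin{equation}\label{h}
c\,V_1^\theta V_2\le h\le C\,V_1^\theta V_2\big(1+|\ell(V_2/V_1)|\big).
\end{equation}
The lower bound comes from the largest $U_j$ and \eqref{ell}. For the upper bound, \eqref{ell} gives $\sigma(\ell(\sigma)-\ell(V_1))\le CV_1^\theta V_2$. It also gives $V_j(\ell(V_1)-\ell(V_j))\le V_2(\ell(V_1)-\ell(V_2))+V_2^{1+\theta}$ for $j\ge2$. From \eqref{h} we get
\begin{equation}\label{h2}
h\le C\sigma^{q-1},\qquad \sigma^q-\sum_jU_j^q\le Ch\sigma .
\end{equation}
These two bounds are trivial for $\nu=1$, when $h=0$.

The Taylor remainder
$$T=\frac{u^{1+\theta}-\sigma^{1+\theta}-(1+\theta)\sigma^\theta r}\theta=(1+\theta)\,\sigma^{1+\theta}\int_0^{r/\sigma}\ell(1+s)\,ds$$
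satisfies, by \eqref{ell} and $r\ge-\sigma$,
\begin{equation}\label{T}
0\le T\le2\sigma^{\theta-1}r^2,\qquad T\le2\sigma^{-1/2}(\sigma+|r|)^{q-1/2}.
\end{equation}
For each $i$ we have the identity
\begin{equation}\label{expand}
R(u)=-h-T-(1+\theta)\big(\ell(\sigma)-\ell(U_i)\big)r+\theta^{-1}\big(\cA-(1+\theta)U_i^\theta\big)r .
\end{equation}
We now bound $r$, then $h$, and then $I_*$.

\subsection{Bound on the remainder}

\begin{proposition}\label{prop r}
For large indices, $\|r\|\le C(\delta+\|h\|_{q'})$.
\end{proposition}

\begin{proof}
Put $a_i=\int U_i^{q-1}r$. Test \eqref{expand} with $U_i$. The last term gives $-a_i$, and $U_i(\ell(\sigma)-\ell(U_i))\le h$. So \eqref{T} and \eqref{HS} yield
\begin{equation}\label{ai}
|a_i|\le C\big(\delta+\|h\|_{q'}+\|r\|^2\big).
\end{equation}
Let $\Xi=(\delta+\|h\|_{q'})\|r\|+\sum_ia_i^2$. By \eqref{secant}, $\cK_\sigma(r)\le R(u)[r]+\int hr\le\Xi$. Apply Lemma \ref{cut} with $w=\sigma$ and $\gamma=\frac1{10}$. Since $\frac65|r|_\sigma^2\le\frac32|r_1|_\sigma^2+6|r_2|_\sigma^2$, we get
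\begin{equation}\label{up}
S_\sigma(r_1)+\tfrac14\|r_2\|^2+K|r_2|_\sigma^2\le\tfrac32|r_1|_\sigma^2+C\,\Xi,\qquad K\to\infty .
\end{equation}

We next bound $S_\sigma(r_1)$ from below. Let $\phi=r_1/\sigma$, so that $|\phi|\le1$ and $\int h\sigma\phi^2\le\int h|r|\le\Xi$. Let $\Pi_i$ be the orthogonal projection of $L^2(U_i^qd\xi)$ onto the span of $1$ and the functions $Z_{x_i,e}/U_i$. Write $\|\cdot\|_{(i)}$ for the norm of this space. Moving $x_i$ to the origin and using the spectrum of $L$, we find
$$\int U_i^2|\nabla\phi|^2\ge2\|\phi\|_{(i)}^2-2\|\Pi_i\phi\|_{(i)}^2 .$$
By \eqref{gs}, the bound $\sigma^2\ge\sum U_i^2$ and \eqref{h2},
$$S_\sigma(r_1)=\int\sigma^2|\nabla\phi|^2-\int h\sigma\phi^2\ge2|r_1|_\sigma^2-2\sum_i\|\Pi_i\phi\|_{(i)}^2-C\,\Xi .$$
To estimate the projections, write
$$\phi=\frac r{U_i}-\frac{r_2}{U_i}-\Big(1-\frac{U_i}\sigma\Big)\frac{r_1}{U_i}.$$
By \eqref{Z}, the projection of the first term has norm $|a_i|$. The second term has norm at most $|r_2|_\sigma$. For the third, note that affine functions on the sphere satisfy $\|v\|_4\le C\|v\|_2$ with an absolute constant, and that $\int U_i^q(1-U_i/\sigma)^4\le\nu I_*$. By duality and H\"older's inequality, its projection has norm $o(1)|r_1|_\sigma$. Hence
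\begin{equation}\label{low}
S_\sigma(r_1)\ge(2-o(1))|r_1|_\sigma^2-C|r_2|_\sigma^2-C\,\Xi .
\end{equation}

Together, \eqref{up} and \eqref{low} give $|r_1|_\sigma^2+\|r_2\|^2\le C\,\Xi$. Then \eqref{up} gives $S_\sigma(r_1)\le C\,\Xi$, so that $\|r_1\|^2=\theta S_\sigma(r_1)+|r_1|_\sigma^2\le C\,\Xi$. Thus $\|r\|^2\le C\,\Xi$. The claim follows from \eqref{ai} and $\|r\|\to0$.
\end{proof}

For $\nu=1$ this proves Lemma \ref{local}. From now on $\nu\ge2$.

\subsection{Bound on the source term}
We begin with two bubbles at distance $d>0$. After a conformal transformation they are $1$ and
$$U=|\cosh d-\xi_{(1)}\sinh d|^{-\alpha},$$
where $\xi_{(1)}$ is the first complex or real coordinate. Put $\zeta=\mathrm{Re}\,\xi_{(1)}$. The interaction of the two bubbles is $I=\int U=\int U^{q-1}$. In particular $\int U\ell(U)=0$, and we define
$$P=\int_{\{U<1\}}U|\ell(U)|=\int_{\{U>1\}}U\ell(U),\qquad p=\int\min\{U,1\}^q,\qquad F=\int h(1,U)\,\zeta .$$
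These numbers depend only on $d$ and on the sphere.

\begin{lemma}\label{pair}
Suppose that $I\to0$. Then, for large indices,

{\rm(a)} $\int\min\{U,\lambda\}^q\le(\lambda I)^{q/2}$ for all $\lambda>0$;

{\rm(b)} $p=o(P)$ and $(\cosh d)^{-\alpha}\le I\le CP$;

{\rm(c)} $F\ge\frac14\tanh(d/2)\,P$.
\end{lemma}

\begin{proof}
(a) For $\phi=\min\{U,\lambda\}$ we have $\|\phi\|_q^2\le\|\phi\|^2\le\langle U,\phi\rangle=\int U^{q-1}\phi\le\lambda I$.

(b) Take $\lambda=1$. Then
$$\int|\nabla\phi|^2=\int U\ell(U)(\phi-1)\le P,\qquad \int\phi^2=p+\theta\int\phi^2|\ell(\phi)|\le p+\theta P .$$
The Sobolev inequality gives $p^{2/q}-p\le2\theta P$, and therefore $p\log(1/p)\le2qP$. Since $p\to0$ by (a), we get $p=o(P)$. Where $|\log U|\ge1$ we have $|\ell(U)|\ge1-e^{-1}$. Elsewhere $U\le C\phi^q$. Hence $I\le C(P+p)\le CP$. Finally, $\int\log|1-\xi_{(1)}\tanh d|\le0$, so Jensen's inequality gives $I\ge\exp\int\log U\ge(\cosh d)^{-\alpha}$.

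(c) Let $\mathcal B(t)=\theta^{-1}\big((1+t)^{1+\theta}-1-(1+\theta)t\big)$. Since $\int U^{1+\theta}\zeta=\langle U,\zeta\rangle=(1+\theta)\int U\zeta$,
$$F=\int\mathcal B(U)\zeta=\int_{\{\zeta>0\}}\big(\mathcal B(U(\xi))-\mathcal B(U(-\xi))\big)\zeta .$$
The function $\mathcal B$ is convex and increasing on $[0,\infty)$, with $\mathcal B(0)=0$. Its derivative $(1+\theta)\ell(1+t)$ is concave, so $\mathcal B(t)\ge\frac12t\ell(t)$. For $\zeta>0$ we have $U(-\xi)\le U(\xi)$, and so the last integrand is nonnegative. Where $U(\xi)>1$ we have $\zeta\ge\tanh(d/2)$ and $U(-\xi)\le(\cosh d)^{-\alpha}\le\frac12$. There $\mathcal B(U(-\xi))\le\frac12\mathcal B(U(\xi))$. Integrating over $\{U>1\}$ gives (c).
\end{proof}

Let $d_{ij},P_{ij},p_{ij},F_{ij}$ be these quantities for the pair $U_i,U_j$, and put
$$P_*=\max_{i\ne j}P_{ij},\qquad \cN=\int h^2\sigma^{-\theta}.$$

\begin{proposition}\label{prop h}
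For large indices,
$$\|h\|_{q'}\le CI_*^{(1+\theta)/2},\qquad \|h\|_{q'}^2\le C\cN,\qquad \cN=o(P_*).$$
\end{proposition}

\begin{proof}
Fix $i\ne j$ and an integer $k\ge0$. Consider the set where $V_1=U_i$, $V_2=U_j$ and $e^{-k-1}<U_j/U_i\le e^{-k}$. On this set \eqref{h} gives
$$h\le C(1+k)e^{\theta k}\min\{U_j,e^{-k}U_i\}^{q-1}.$$
By Lemma \ref{pair}(a), the $L^{q'}$ norm of the right side is at most $C(1+k)e^{-k(1-\theta)/2}I_*^{(1+\theta)/2}$. Since $\theta\le\frac45$, summation over $i,j,k$ proves the first bound. The second is H\"older's inequality, because $\frac1{q'}=\frac12+\frac\theta{2q}$.

For the third, \eqref{h} and Lemma \ref{pair}(b) give $\int h\sigma\le C\sum(I_{ij}+P_{ij})\le CP_*$. Fix $0<\epsilon<1$. Where $V_2\le\epsilon V_1$ we have $h\le C\epsilon\log(e/\epsilon)\sigma^{1+\theta}$. Elsewhere $h^2\sigma^{-\theta}\le C\epsilon^{-3}V_2^q$. Hence
$$\cN\le C\epsilon\log(e/\epsilon)P_*+C\epsilon^{-3}\sum_{i<j}p_{ij}.$$
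The last sum is $o(P_*)$ by Lemma \ref{pair}(b), and $\epsilon$ is arbitrary.
\end{proof}

\subsection{Bound on the interactions}

\begin{proposition}\label{prop I}
For large indices, $P_*\le C\delta$.
\end{proposition}

\begin{proof}
Label the bubbles so that $P_*=P_{12}$, and put $d=d_{12}$ and $\tau=\tanh(d/2)$. By Lemma \ref{pair}(b), $(\cosh d)^{-\alpha}\to0$. So $Q\tau^2\ge1$ for large indices, and $Q\tau^2\to\infty$ along the indices with $d<1$.

Let $x_*$ be the midpoint of the geodesic from $x_1$ to $x_2$. Let $e_i\in T_{x_i}\Ball$ be the unit vector pointing to $x_*$, with $e_i=0$ if $x_i=x_*$. Let $e_{ij}\in T_{x_i}\Ball$ be the unit vector pointing to $x_j$. The function $d(\cdot,x_*)$ is convex along geodesics of $\Ball$. Therefore
$$\omega_{ij}:=e_i\cdot e_{ij}+e_j\cdot e_{ji}\ge0,\qquad \omega_{12}=2,$$
where the products are taken in the metric of $\Ball$.

Put $Z_i=Z_{x_i,e_i}$ and $h_{ij}=h(U_i,U_j)$. The function $h(1,U)$ is even in every real coordinate other than $\zeta$. Hence $\int h_{ij}Z_i=F_{ij}\,e_i\cdot e_{ij}$. By Lemma \ref{pair}(c),
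$$\sum_i\sum_{j\ne i}\int h_{ij}Z_i=\sum_{i<j}F_{ij}\,\omega_{ij}\ge\tfrac12\tau P_* .$$
Test \eqref{expand} with $Z_i$. The last term vanishes by \eqref{Z}, and $\|Z_i\|^2\le(1+\theta)/Q'\le2\tau^2$. With $\zeta_i=Z_i/U_i$ we obtain
\begin{equation}\label{force}
\tfrac12\tau P_*\le2\nu\tau\delta+\sum_i\int W_i|\zeta_i|,
\end{equation}
where
$$W_i=U_i\Big(\Big|h-\sum_{j\ne i}h_{ij}\Big|+2\big(\ell(\sigma)-\ell(U_i)\big)|r|+T\Big).$$

We claim that
\begin{equation}\label{W}
\int W_i\le C\delta^2+o(P_*),\qquad W_i\le CU_i^{1/2}(\sigma+|r|)^{q-1/2}.
\end{equation}
Since $0\le h_{ij}\le h$, the second bound follows from \eqref{h2}, \eqref{ell} and \eqref{T}. For the first we show that
$$U_i\Big|h-\sum_{j\ne i}h_{ij}\Big|\le CV_2h\le Ch^2\sigma^{-\theta}.$$
The last inequality is \eqref{h}. The first is clear where $U_i\le V_2$. Where $U_i=V_1$, put $g(t)=t^{1+\theta}$ and write
$$\theta\Big(h-\sum_{j\ne i}h_{ij}\Big)=g(\sigma)-g(U_i)-\sum_{j\ne i}\big(g(U_i+U_j)-g(U_i)\big).$$
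The terms linear in the $U_j$ cancel, so the right side is $O(\theta V_1^{\theta-1}V_2^2)$, and \eqref{h} applies again. The other two terms of $W_i$ have integral at most $C(\|h\|_{q'}\|r\|+\|r\|^2)$. Propositions \ref{prop r} and \ref{prop h} now give \eqref{W}.

If $d\ge1$, then $|\zeta_i|\le1\le3\tau$. If $d<1$, we split the integral in \eqref{force} at $|\zeta_i|=9\tau$. Under the probability measure $U_i^qd\xi$, the function $\zeta_i$ is either zero or distributed as a coordinate on the unit sphere of $\R^{Q'}$. So its $L^{12}$ norm is at most $CQ^{-1/2}\le C\tau$, and the set $\{|\zeta_i|>9\tau\}$ has measure at most $2e^{-81Q\tau^2/2}$. By the second bound in \eqref{W}, H\"older's inequality and $q\le3$,
$$\int_{\{|\zeta_i|>9\tau\}}W_i|\zeta_i|\le C\Big(\int_{\{|\zeta_i|>9\tau\}}|\zeta_i|^{2q}U_i^q\Big)^{\frac1{2q}}\le C\tau e^{-3Q\tau^2}.$$
On the other hand, for $d<1$ Lemma \ref{pair}(b) gives $P_*\ge ce^{-\alpha d^2/2}\ge ce^{-2Q\tau^2}$. So this part of the integral is $o(\tau P_*)$.

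In both cases, \eqref{force} and \eqref{W} give $P_*\le C\delta+C\delta^2+o(P_*)$. This proves the proposition.
\end{proof}

By Lemma \ref{pair}(b) and Proposition \ref{prop I}, $I_*\le CP_*\le C\delta$. Propositions \ref{prop r} and \ref{prop h} then give
$$\|r\|\le C\big(\delta+\delta^{(1+\theta)/2}\big)\le C\delta^{(1+\theta)/2}.$$
This completes the proof of Lemma \ref{local}, and hence of Theorems \ref{sphere} and \ref{main}.

\section{The stability of Sobolev inequalities from the stability of critical points}

In this section we prove Theorem \ref{BE}. Put $\Phi(u)=\|u\|^2-\|u\|_q^2\ge0$, and let $\mathrm d(u)$ be the distance from $u$ to the multiples of bubbles. We must show that $\Phi(u)\ge c\theta\,\mathrm d(u)^2$ with an absolute constant $c$.

First let $u\ge0$ and $\|u\|=1$, and write $\Phi(u)=\theta\epsilon^2$. Since $\mathrm d(u)\le1$, we may assume that $\epsilon$ is less than a small absolute constant. Ekeland's principle on the closed cone of nonnegative functions in $\cH$ gives $v\ge0$ with
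$$\|v-u\|\le\epsilon,\qquad \Phi(v)\le\Phi(u),\qquad \Phi(w)\ge\Phi(v)-\theta\epsilon\|w-v\|\quad(w\ge0).$$
The gradient of $\Phi$ at $v$ is $2z$, where $z=v-\|v\|_q^{-\theta}\cA^{-1}v^{q-1}$. The operator $\cA^{-1}$ preserves positivity, so $v-tz\ge0$ for $0\le t\le1$. Taking $w=v-tz$ and $t\to0$, we find $\|z\|\le\theta\epsilon/2$.

For small $\epsilon$, both $\|v\|$ and $\|v\|_q$ are close to $1$. The function $\tilde v=v/\|v\|_q$ satisfies $\theta R(\tilde v)=\cA z/\|v\|_q$. Hence $\delta(\tilde v)\le\epsilon$ and $1\le\|\tilde v\|^2\le\frac32$. Theorem \ref{sphere} with $\nu=1$ gives a bubble $U$ with $\|\tilde v-U\|\le C_1\epsilon$. Therefore $\mathrm d(u)\le C\epsilon$, which is the claim for nonnegative functions.

For general $u$ we argue as in \cite{DEFFL,CLTW}. We may assume $a=\|u_+\|_q\ge b=\|u_-\|_q$ and $a>0$. By concavity, $(a^q+b^q)^{2/q}\le a^2+\frac2qb^2$. Hence
$$\Phi(u)\ge\Phi(u_+)+\Phi(u_-)+\frac\theta qb^2\ge c\theta\,\mathrm d(u_+)^2+\frac\theta q\|u_-\|^2 .$$
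Since $\mathrm d(u)\le\mathrm d(u_+)+\|u_-\|$, the proof of Theorem \ref{BE} is complete. \qed

\end{document}
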